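\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{algorithmic,algorithm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\der}{\,\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bx}{{\bm x}}
\newcommand{\Nb}{\bar N}
\renewcommand{\epsilon}{\varepsilon}

\title{On perfect simulation of continuous determinantal point processes from kernel evaluations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show how to simulate a continuous determinantal point process (DPP) exactly without any spectral representation of its kernel. If the DPP has $N$ points on average and its eigenvalues are at most $\lambda<1$, then it is an explicit mixture of discrete DPPs, whose ground sets have mean size at most $N/(1-\sqrt\lambda)^2$. This constant is optimal for every $\lambda$. A variant of the construction evaluates the kernel at $O(N\log N/(1-\lambda)^2)$ locations, which in a wide range of $\lambda$ is optimal even among approximate samplers. With no known bound $\lambda<1$, we prove that perfect simulation is impossible in general, but possible for every kernel with a known modulus of continuity on a rectangle. The usual parametric models of spatial statistics can thus be simulated exactly in polynomial expected time, for all admissible parameters.
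\end{abstract}

\section{Introduction}

A discrete DPP is specified by a finite kernel matrix, and its perfect simulation is well understood. One may diagonalise the matrix and apply the spectral algorithm of \cite{HKPV06}, or avoid the diagonalisation by a sequential factorisation \cite{launay20,poulson20} or by intermediate sampling \cite{derezinski19,DCV19}.

A continuous DPP on $S\subset\R^d$ is specified by a function $K(x,y)$, and much less is available. F.\ Lavancier and E.\ Rubak \cite{LR23} review and improve the existing methods. These cover projection kernels and, up to a truncation, the few kernels whose spectral representation on $S$ is explicit. Other kernels are replaced by a Fourier or Nystr\"om approximation \cite{LMR15,affandi13}. The extension of the non-spectral discrete methods to the continuous case is stated as an open problem in \cite{LR23}, and to our knowledge it has remained so. The closest recent work \cite{JK26} shows that a discrete DPP on independent random points approaches the continuous DPP as the number of these points grows. In this paper we solve the problem for Hermitian kernels. Let $N$ be the expected number of points and $\lambda_1\le 1$ the largest eigenvalue of $K$.

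Our first contribution, in Section~\ref{sec:discr}, is an exact reduction of the continuous problem to the discrete one. Given a bound $\lambda_1\le\lambda<1$, Algorithm~\ref{alg:barrier} uses values of $K$ to generate a random finite set of nodes and a kernel matrix on them. The discrete DPP with this matrix has exactly the required distribution, so any discrete sampler can finish the simulation. The mean number of nodes is at most $N/(1-\sqrt\lambda)^2$, whatever the dimension or the smoothness of $K$, and this constant cannot be lowered (Theorem~\ref{thm:main}). Writing $\delta=1-\lambda$, Algorithm~\ref{alg:stages} evaluates $K$ at only $O(N\log N/\delta^2)$ locations and, for fixed $\delta$, needs $O(N^3\log^3N)$ operations. When $N^{-\gamma}\le\delta\le1/4$, with $\gamma<1$ fixed, no algorithm can use a smaller order of locations, even if it is allowed an error of $1/2$ in total variation (Theorem~\ref{thm:lower}).

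Our second contribution, in Section~\ref{sec:nogap}, concerns the removal of the bound $\lambda$. It cannot simply be dropped, even for smooth kernels of rank two. It can however be replaced by a known modulus of continuity, and Algorithm~\ref{alg:nogap} then applies to every such kernel, including when $\lambda_1=1$. In Section~\ref{sec:models} we deduce perfect samplers with polynomial expected cost for the Gaussian, Whittle--Mat\'ern, Cauchy, Bessel-type and $\beta$-Ginibre models, up to and including maximal repulsion.

The results are theoretical and we do not report numerical experiments. The proofs are in the appendices.

\section{Preliminaries}

We write $|\cdot|$ for a modulus, a cardinality or a volume, $\|\cdot\|$ for the norm of a vector or the operator norm, and $\|\cdot\|_1$ for the trace norm or the $\ell^1$ norm. The adjoint of $A$ is $A^*$, and $A\le B$ means that $B-A$ is positive semi-definite. The symbol $\sum^{\neq}$ denotes a sum over distinct indices.

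\subsection{DPPs and feature vectors}

Let $S\subset\R^d$ be a Borel set and $K$ a continuous, Hermitian, positive semi-definite kernel on $S$ with $N=\int_SK(x,x)\der x<\infty$. Points where $K(x,x)=0$ play no role and are removed from $S$ when convenient. A point process $X$ is a DPP with kernel $K$, written $X\sim DPP(K)$, if its joint intensities are
\begin{equation}\label{eq:def}
\rho_k(x_1,\dots,x_k)=\det[K(x_i,x_j)]_{1\le i,j\le k},\qquad k\ge1.
\end{equation}
Since $\int\rho_k\le N^k$, these functions determine the distribution of $X$. A discrete DPP with kernel matrix $M$ is a random subset that contains each set $A$ of indices with probability $\det[M_{ij}]_{i,j\in A}$. It exists whenever $0\le M\le I$.

We can write $K(x,y)=v(x)^*v(y)$ for a continuous map $v$ from $S$ to a separable Hilbert space. The operator
\[
T=\int_S v(x)v(x)^*\der x
\]
has trace $N$ and the same non-zero eigenvalues $\lambda_1\ge\lambda_2\ge\dots$ as the integral operator with kernel $K$. We use $v$ and $T$ only in the analysis. We need two standard facts \cite{HKPV06,ST03}.
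\begin{enumerate}
\item $DPP(K)$ exists if and only if $\lambda_1\le1$. Then $|X|$ is distributed as a sum of independent Bernoulli variables with parameters $\lambda_i$.
\item For almost every $\bx=(x_1,\dots,x_j)$ with $\rho_j(\bx)>0$, the reduced Palm distribution of $X$ at $\bx$ is the DPP with kernel
\begin{equation}\label{eq:palm}
K_\bx(y,z)=K(y,z)-K(y,\bx)K(\bx,\bx)^{-1}K(\bx,z)=v(y)^*\Pi_\bx v(z).
\end{equation}
Here $\Pi_\bx$ projects on the orthogonal complement of $v(x_1),\dots,v(x_j)$. The non-zero eigenvalues of $K_\bx$ are those of $\Pi_\bx T\Pi_\bx$.
\end{enumerate}

\subsection{Existing methods and computational setting}

For a projection kernel, the points can be drawn one by one from the densities proportional to $K_\bx(y,y)$; see \cite[Algorithm~1]{LR23}. For other kernels this scheme does not give \eqref{eq:def}, and the spectral algorithm first selects a random set of eigenfunctions. Coupling from the past \cite{DFL13} avoids eigenfunctions, but it requires the kernel of the operator $K(I-K)^{-1}$, which is in general unknown when the model is specified by $K$.

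Our algorithms may evaluate $K(x,y)$, in which case we say that they \emph{visit} the locations $x$ and $y$. They are also given a function $h(x)\ge K(x,x)$ with a known integral $\Nb\in[2,\infty)$, and can sample from the density $h/\Nb$. Typically $h$ is the intensity itself or a constant bound on it, as in the two rejection strategies of \cite{LR23}. Costs are counted in exact real arithmetic, where an evaluation of $K$ or $h$ and a random draw each count as one operation.

\section{Exact discretisation of a DPP}\label{sec:discr}

\subsection{Unbiased quadratures}

A \emph{random quadrature} is a random finite family of distinct nodes $x_1,\dots,x_m\in S$ with weights $w_i>0$. We attach to it the matrix and the operator
\[
M=\big[\sqrt{w_iw_j}\,K(x_i,x_j)\big]_{1\le i,j\le m},\qquad W=\sum_{i=1}^m w_i\,v(x_i)v(x_i)^*,
\]
which have the same norm (zero if $m=0$). We call the quadrature an \emph{exact discretisation} of $K$ if $\|M\|\le1$ almost surely, and if the subset of nodes selected by the discrete DPP with kernel $M$ has unconditional distribution $DPP(K)$. We call it \emph{unbiased} if, for all $k\ge1$ and all measurable $f\ge0$,
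\begin{equation}\label{eq:unbiased}
\E\sum^{\neq}_{i_1,\dots,i_k}w_{i_1}\cdots w_{i_k}f(x_{i_1},\dots,x_{i_k})=\int_{S^k}f .
\end{equation}

\begin{lem}\label{lem:unbiased}
(i) An unbiased quadrature with $\|M\|\le1$ almost surely is an exact discretisation. If $K$ is strictly positive definite, every exact discretisation is unbiased.

(ii) Suppose that finitely many nodes $x_i$ arrive at distinct times $t_i\in[0,1]$, with a predictable intensity $r_t(x)\in(0,\infty)$ on $[0,1]\times S$. With the weights $w_i=1/r_{t_i}(x_i)$, the quadrature is unbiased.
\end{lem}

For a deterministic intensity, (ii) is the Slivnyak--Mecke formula. Poisson intermediate samples were used for discrete DPPs by M.\ Derezi\'nski \cite{derezinski19}, together with a rejection step. Poisson nodes do not solve our problem, because they give $\|M\|>1$ with positive probability, and rejecting this event creates a bias. Part (ii) lets us react instead. When $\|M\|$ grows too fast we raise the intensity, so that later nodes are lighter, and no bias results.

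\subsection{A discretisation of optimal size}

Assume that $\lambda_1\le\lambda$ for a known $\lambda\in(0,1)$. Let $a=\sqrt\lambda$ and $u_t=1-a+at$. We keep $\|M\|$ below the moving barrier $u_t$, which ends at $u_1=1$, by choosing
\begin{equation}\label{eq:rate}
r_t(x)=\frac{v(x)^*(u_tI-W)^{-1}v(x)}{1-a}
=\frac{K(x,x)+{\bf k}(x)^*(u_tI-M)^{-1}{\bf k}(x)}{(1-a)u_t}.
\end{equation}
Here $W$, $M$ and ${\bf k}(x)=(\sqrt{w_i}K(x_i,x))_i$ are formed from the nodes that arrived before time $t$, and the second equality is the Woodbury identity. Algorithm~\ref{alg:barrier} generates this process by thinning.

\begin{algorithm}[ht]
\caption{DPP with $\lambda_1\le\lambda<1$, using few nodes}
\label{alg:barrier}
\begin{algorithmic}
\STATE {\bf set} $t=0$ and start with no nodes
\LOOP
\STATE {\bf set} $b=1/[(1-a)(u_t-\|M\|)]$
\STATE {\bf increase} $t$ by an exponential variable with rate $b\Nb$; {\bf exit} the loop if $t>1$
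\STATE {\bf sample} $Z$ from $h/\Nb$
\STATE with probability $r_t(Z)/(b\,h(Z))$, add the node $Z$ with weight $1/r_t(Z)$
\ENDLOOP
\STATE {\bf return} the nodes selected by a discrete DPP with kernel $M$
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm:main}
Let $\lambda\in(0,1)$.
\begin{enumerate}
\item[(i)] If $\lambda_1\le\lambda$, Algorithm~\ref{alg:barrier} stops almost surely and returns $X\sim DPP(K)$. Its nodes and weights form an exact discretisation with
\[
\E(m)\le \frac{N}{(1-\sqrt\lambda)^2}.
\]
\item[(ii)] For every $C<(1-\sqrt\lambda)^{-2}$ there is a kernel on some $\R^d$, with $\lambda_1\le\lambda$, all of whose exact discretisations satisfy $\E(m)>CN$.
\item[(iii)] A strictly positive definite kernel with $\lambda_1=1$ has no exact discretisation.
\end{enumerate}
\end{thm}

The proof is in Appendix~\ref{app:discr}. Parts (ii) and (iii) apply to all random quadratures, even those built with full knowledge of the spectral representation.

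\begin{rem}
The resolvent barrier comes from the work of J.\ Batson, D.\ Spielman and N.\ Srivastava on spectral sparsification \cite{BSS12}. Sampling according to the resolvent is due to \cite{LS15}, and an online version appears in \cite{CMP16}. What we add is that, in continuous time and with a fixed horizon, such a scheme satisfies \eqref{eq:unbiased} at every order, and so preserves the DPP exactly. The constant in Theorem~\ref{thm:main} corresponds to the edge of the Marchenko--Pastur law: if $N=\lambda n$, then $m=N/(1-\sqrt\lambda)^2$ solves $\lambda(1+\sqrt{n/m})^2=1$.
\end{rem}

\subsection{Refinement for the number of visited locations}

Theorem~\ref{thm:main} does not count the proposals that Algorithm~\ref{alg:barrier} rejects. The next algorithm keeps more nodes but rejects none. Let $\lambda=1-\delta$ with $\delta\in(0,1/2]$, and for $j\ge0$ put
\[
\eta_j=\frac{\delta}{4^{j+1}},\qquad \omega_j=\frac{\eta_j^2}{4(\log(2\Nb)+j+1)} .
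\]
In stage $j$ of Algorithm~\ref{alg:stages} the nodes arrive with intensity $h/\omega_j$. If $\|M\|$ comes too close to the line $\delta+\lambda t$, we move to the next stage, which has lighter nodes and a smaller margin. Shrinking margins are used in a similar way in M.\ Huber's linear Bernoulli factory \cite{huber16}.

\begin{algorithm}[ht]
\caption{DPP with $\lambda_1\le\lambda=1-\delta$, visiting few locations}
\label{alg:stages}
\begin{algorithmic}
\STATE {\bf set} $t=0$, $j=0$ and start with no nodes
\LOOP
\STATE {\bf increase} $t$ by an exponential variable with rate $\Nb/\omega_j$; {\bf exit} the loop if $t>1$
\STATE {\bf sample} $Z$ from $h/\Nb$ and add the node $Z$ with weight $\omega_j/h(Z)$
\IF{$\|M\|\ge\delta+\lambda\eta_j\lfloor t/\eta_j\rfloor-2\eta_j$}
\STATE $j\leftarrow j+1$
\ENDIF
\ENDLOOP
\STATE {\bf return} the nodes selected by a discrete DPP with kernel $M$
\end{algorithmic}
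\end{algorithm}

\begin{thm}\label{thm:stages}
Let $\lambda_1\le1-\delta$ and $L=\Nb\log\Nb/\delta^2$. Algorithm~\ref{alg:stages} stops almost surely and returns $X\sim DPP(K)$. On average it visits $O(L)$ locations and uses $O(L^2)$ evaluations of $K$ and $O(L^3/\delta)$ operations. The constants are absolute.
\end{thm}

Each factor of $L$ is necessary, and giving up exactness does not help.

\begin{thm}\label{thm:lower}
For every $\gamma\in(0,1)$ there is $c>0$ such that the following holds for all large $\Nb$ and all $\delta\in[\Nb^{-\gamma},1/4]$. Consider the $C^\infty$ kernels on $[0,1]^d$ with $K(x,x)\le\Nb$ and $\lambda_1\le1-\delta$. Suppose that an algorithm accesses $K$ only by evaluations and that, for each of these kernels, its output is within total variation distance $1/2$ of $DPP(K)$. Then for one of them it visits on average at least $c\,\Nb\log\Nb/\delta^2$ locations.
\end{thm}

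Both theorems are proved in Appendix~\ref{app:visits}. We have not determined the optimal number of locations when $\delta$ is of order $1/\Nb$ or smaller, and we do not claim that the numbers of evaluations and operations are optimal.

\begin{rem}
For an arbitrary DPP and $\epsilon\le1/2$, apply Algorithm~\ref{alg:stages} to $(1-\epsilon/\Nb)K$. This is the kernel of an independent thinning that deletes at most $\epsilon$ points on average. We obtain an error of at most $\epsilon$ in total variation from $O(\Nb^3\log\Nb/\epsilon^2)$ locations, with no condition on $\lambda_1$. Letting $\gamma\to1$ in Theorem~\ref{thm:lower} shows that the exponent $3$ is optimal.
\end{rem}

\section{Simulation without a spectral gap}\label{sec:nogap}

\subsection{An obstruction}

One would like a perfect sampler that needs no bound $\lambda$. No such sampler exists, for the same reason that no Bernoulli factory doubles every probability $p<1/2$ \cite{KO94}.

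\begin{prop}\label{prop:impossible}
No algorithm that accesses $K$ through an almost surely finite number of evaluations returns $X\sim DPP(K)$ for all $C^\infty$ kernels of rank two on $[0,1]^d$ with $K(x,x)=3/2$ and $\lambda_1<1$.
\end{prop}

Smoothness, a known intensity and the mere existence of a gap are therefore not enough. Some quantitative information on $K$ is needed, but it does not have to be spectral.

\subsection{Kernels with a known modulus of continuity}

Assume that for each $k\ge1$ we are given a deterministic quadrature with $m_k$ nodes, whose operator $W_k$ satisfies
\begin{equation}\label{eq:quad}
\|W_k\|\le1,\qquad \|T-W_k\|_1\le2^{-k}.
\end{equation}
The first condition is easy to meet: if $\|T-W\|_1\le\epsilon$, then $W/(1+\epsilon)$ has norm at most $1$ and error at most $(1+\Nb)\epsilon$. Moreover
\[
\|v(x)v(x)^*-v(y)v(y)^*\|_1\le(\|v(x)\|+\|v(y)\|)\sqrt{K(x,x)+K(y,y)-2\operatorname{Re}K(x,y)}.
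\]
Hence Riemann sums provide \eqref{eq:quad} whenever $S$ is a rectangle and a modulus of continuity of $K$ is known.

We generate the points of $X$ in uniformly random order. For $\bx=(x_1,\dots,x_j)$, let $\nu_\bx$ be the number of points of $DPP(K_\bx)$, and set
\begin{equation}\label{eq:probs}
A(\bx)=\E\binom{\nu_\bx+j}{j}^{-1},\quad
\pi_0(\bx)=\frac{\P(\nu_\bx=0)}{A(\bx)},\quad
\pi(\bx,y)=\frac{K_\bx(y,y)}{h(y)}\,\frac{A(\bx,y)}{(j+1)A(\bx)},
\end{equation}
with $\pi(\bx,y)=0$ if $K_\bx(y,y)=0$. Algorithm~\ref{alg:nogap} modifies the sequential sampler for projection DPPs by a stopping rule and an extra acceptance factor.

\begin{algorithm}[ht]
\caption{DPP with $\lambda_1\le1$, given the quadratures \eqref{eq:quad}}
\label{alg:nogap}
\begin{algorithmic}
\STATE {\bf set} $\bx=\emptyset$
\LOOP
\STATE with probability $\pi_0(\bx)$, {\bf return} $\bx$
\REPEAT
\STATE {\bf sample} $Z$ from $h/\Nb$ and accept it with probability $\pi(\bx,Z)$
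\UNTIL{$Z$ is accepted}
\STATE $\bx\leftarrow(\bx,Z)$
\ENDLOOP
\end{algorithmic}
\end{algorithm}

The probabilities $\pi_0$ and $\pi$ are unknown, but the corresponding decisions can be made exactly. Let $p$ be either of them, and let $p_k$ be its value when the laws of the counts in \eqref{eq:probs} are computed with $W_k$ in place of $T$. The generating function of $\nu_\bx$ then becomes $\det(I+(z-1)M_{k,\bx})$, where $M_{k,\bx}$ is the matrix of the $k$-th quadrature for the kernel $K_\bx$. So $p_k$ costs $O((m_k+j+1)^3)$ operations. We show in Appendix~\ref{app:nogap} that
\begin{equation}\label{eq:stable}
|p-p_k|\le(2j+1)2^{-k},
\end{equation}
however close the eigenvalues are to $1$. To make a decision, we draw $U\sim\mathcal U([0,1])$, find the first $k$ with $|U-p_k|>(2j+1)2^{-k}$, and test whether $U<p_k$. This is the series method of \cite{devroye86}. Quadrature approximations of Fredholm determinants are studied in \cite{bornemann10}, and decisions based on refined bounds for them were used for inference on DPPs in \cite{BT15}.

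\begin{thm}\label{thm:nogap}
Let $\lambda_1\le1$ and assume \eqref{eq:quad}. Algorithm~\ref{alg:nogap} stops almost surely and returns $X\sim DPP(K)$. Its expected number of operations is finite if $\sum_k2^{-k}m_k^3<\infty$. It is $O(\Nb^5\log^{3d+1}\Nb)$ if $m_k=O(\Nb(k+\log\Nb)^d)$.
\end{thm}

For rough kernels the series may diverge, and the theorem then guarantees only almost sure termination.

\section{Standard parametric kernels}\label{sec:models}

The Gaussian, Whittle--Mat\'ern, Cauchy and Bessel-type models \cite{LMR15,LR23} have kernels of the form $K(x,y)=\rho K_0((x-y)/\alpha)$, and exist for $\alpha\le\alpha_{\max}$. On any window, $\lambda_1$ is at most the supremum of the spectral density, which is $\lambda=(\alpha/\alpha_{\max})^d$. The $\beta$-Ginibre process on $\C\simeq\R^2$ has kernel $\rho\exp(x\bar y/\beta-(|x|^2+|y|^2)/(2\beta))$, and we may take $\lambda=\rho\beta\pi\le1$. For example, by Theorem~\ref{thm:main}, the planar Gaussian model with $\alpha=\alpha_{\max}/2$ is on every bounded window a mixture of discrete DPPs with at most $4N$ nodes on average.

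\begin{prop}\label{prop:models}
Fix one of these five models and its parameters, and let $S$ be a cube with $N=\rho|S|\ge2$. The DPP on $S$ can be simulated exactly with the following expected number of operations, where the constants do not depend on $S$:
\begin{enumerate}
\item[(i)] $O(N^3\log^3N)$ if $\lambda<1$;
\item[(ii)] $O(N^5\log^{3d+1}N)$ if $\lambda=1$, for the Gaussian, Cauchy, Bessel-type and Ginibre kernels;
\item[(iii)] $O(N^{3+14/d}\log^3N)$ if $\lambda=1$, for the Whittle--Mat\'ern kernel.
\end{enumerate}
\end{prop}

The proof is in Appendix~\ref{app:models}. Other bounded windows are handled by restriction. In contrast with the procedures of \cite[Sections~4 and~5]{LR23}, there is no truncation error, and no Hermite or prolate spheroidal function has to be evaluated.

\appendix

\section{Exact discretisations}\label{app:discr}

\subsection{Proof of Lemma~\ref{lem:unbiased}}

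(i) Given the quadrature, the distinct nodes $x_{i_1},\dots,x_{i_k}$ are all selected with probability $w_{i_1}\cdots w_{i_k}\,\rho_k(x_{i_1},\dots,x_{i_k})$. So the selected set has joint intensities \eqref{eq:def} if and only if \eqref{eq:unbiased} holds for all functions of the form $f\rho_k$. If $K$ is strictly positive definite, then $\rho_k>0$ at distinct points, and this is equivalent to \eqref{eq:unbiased}.

(ii) Write $z_i=(t_i,x_i)$. For every non-negative predictable $G$, the compensation formula \cite[Chapter~VIII]{bremaud81} applied to $G/r$ gives
\begin{equation}\label{eq:comp}
\E\sum_iw_iG(z_i)=\E\int_0^1\!\!\int_SG(t,x)\der x\der t .
\end{equation}
We claim that for every deterministic $F\ge0$,
\[
\E\sum_{t_{i_1}<\dots<t_{i_k}}w_{i_1}\cdots w_{i_k}F(z_{i_1},\dots,z_{i_k})=\int_{\{t_1<\dots<t_k\}}F .
\]
For $k=1$ this is \eqref{eq:comp}. For $k>1$, apply \eqref{eq:comp} to the predictable function
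\[
G(t,x)=\sum_{t_{i_1}<\dots<t_{i_{k-1}}<t}w_{i_1}\cdots w_{i_{k-1}}F(z_{i_1},\dots,z_{i_{k-1}},(t,x)),
\]
and compute $\E\, G(t,x)$ by induction. The time simplex has volume $1/k!$, so summing over the $k!$ orders of the arguments of $f$ gives \eqref{eq:unbiased}. Taking for $f$ the indicator of the diagonal of $S^2$ shows that the nodes are almost surely distinct. \qed

\subsection{Proof of Theorem~\ref{thm:main}(i) and (iii)}

Let $W_t$ be the operator formed by the nodes that have arrived by time $t$, and let $R_t=(u_tI-W_t)^{-1}$. Let $\tau_k$ be the minimum of $1$ and the time of the $k$-th arrival.

Suppose that a node $x$ arrives at time $t$ with weight $w$, and write $v=v(x)$ and $R=R_{t-}$. By \eqref{eq:rate}, $w\,v^*Rv=1-a$. Hence $wvv^*\le(1-a)R^{-1}$, and
\[
u_tI-W_t\ge a\,(u_tI-W_{t-}).
\]
Between arrivals $u_tI-W_t$ increases. It therefore stays above $a^k(1-a)I$ on $[0,\tau_k]$. In particular the process is well defined on this interval, and all quantities below are bounded there. The thinning step is valid because $u_t$ increases, so that $r_t\le bh$.

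Consider $\phi_t=\tr(TR_t)$, so that the total arrival rate is $\phi_{t-}/(1-a)$. Between arrivals, $\phi_t'=-a\tr(TR_t^2)$. At an arrival, the Sherman--Morrison formula gives $R_t=R+wRvv^*R/a$, and $\phi$ jumps by $w\,v^*RTRv/a$. By \eqref{eq:comp}, these jumps are compensated at the rate
\[
\frac1a\int_Sv(x)^*RTRv(x)\der x=\frac1a\tr(T\,RTR)\le\frac\lambda a\tr(RTR)=a\tr(TR^2).
\]
Thus $\E\,\phi_{t\wedge\tau_k}\le\phi_0=N/(1-a)$, and
\[
\E\min(m,k)=\frac1{1-a}\,\E\int_0^{\tau_k}\phi_t\der t\le\frac N{(1-a)^2}.
\]
Letting $k\to\infty$ shows that there is no explosion and gives the bound on $\E(m)$. The number of proposals is also finite, since $b\le a^{-m}(1-a)^{-2}$. Finally $\|M\|=\|W_1\|<u_1=1$, and Lemma~\ref{lem:unbiased} yields (i).

For (iii), an exact discretisation would be unbiased. Let $e$ be a unit vector with $Te=e$, and put $y_i=w_i|e^*v(x_i)|^2$ and $Y=\sum_iy_i$. Then $Y\le\|W\|\le1$, while \eqref{eq:unbiased} gives $\E(Y)=1$ and $\E(Y^2)=1+\E\sum_iy_i^2>1$. This is impossible. \qed

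\subsection{Proof of Theorem~\ref{thm:main}(ii)}

The idea is that \eqref{eq:unbiased} lets the nodes favour an event by a factor $e^{O(n\log n)}$ at most, while pushing a random matrix below its spectral edge costs $e^{-cn^2}$.

Let $G_1,G_2,\dots$ be independent standard Gaussian vectors in $\R^n$. We use the Marchenko--Pastur theorem \cite{MP67} in the following form. Suppose that $k/n\to c>0$ and that the empirical distribution of the deterministic weights $b_1,\dots,b_k$ tends to $\xi$. Then the spectral distribution of $n^{-1}\sum_ib_iG_iG_i^*$ tends in probability to a law $\mu$, whose transform $s(z)=\int(z-x)^{-1}\mu(\mathrm dx)$ satisfies
\begin{equation}\label{eq:MP}
z=\frac1{s(z)}+c\int\frac{b}{1-b\,s(z)}\,\xi(\mathrm db),\qquad\operatorname{Im}z>0.
\end{equation}

Let $g(c)=c/(1+\sqrt c)^2$. Since $g'(c)=(1+\sqrt c)^{-3}$, this function is increasing and concave. Fix $\epsilon\in(0,1)$. We call $(b_1,\dots,b_k)$ \emph{heavy} if $k\le2n/\epsilon$, each $b_i$ is a multiple of $\epsilon$ in $[\epsilon,2]$, and $n^{-1}\sum_ib_i\ge g(k/n)+\epsilon$.

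\begin{lem}\label{lem:heavy}
There is $c_\epsilon>0$ such that, for all large $n$ and all heavy vectors,
\[
\P\Big(\Big\|\frac1n\sum_ib_iG_iG_i^*\Big\|\le1\Big)\le e^{-c_\epsilon n^2}.
\]
\end{lem}

\begin{proof}
Let $Y=\sum_j(\sigma_j-1)_+$, where the $\sigma_j$ are the singular values of the matrix with columns $\sqrt{b_i/n}\,G_i$. There are at most $n$ of them, so by Mirsky's inequality $Y$ is a $\sqrt2$-Lipschitz function of the Gaussian entries. The event in the lemma is $\{Y=0\}$, and Gaussian concentration bounds its probability by $\exp(-(\E Y)^2/4)$. It remains to bound $\E(Y)/n$ from below, uniformly for large $n$.

If this fails, there is a sequence of heavy vectors with $n\to\infty$ and $\E(Y)/n\to0$. Passing to a subsequence, we may assume that \eqref{eq:MP} applies, with $c\ge\epsilon/2$, with $\xi$ finitely supported, and with $\ell:=c\int b\,\xi(\mathrm db)\ge g(c)+\epsilon$. Since $\E(Y)/n\to0$, the law $\mu$ is supported on $[0,1]$. Hence $s$ is analytic and positive on $(1,\infty)$ and vanishes at infinity.

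For an atom $b$ of $\xi$ and $z>1$ we cannot have $b\,s(z)=1$, as the right side of \eqref{eq:MP} would be unbounded near $z$. So $b\,s(z)<1$, and \eqref{eq:MP} extends to $z>1$. With $y=\ell s(z)/c\in(0,1)$, the Jensen and Cauchy--Schwarz inequalities give
\[
z\ge\frac{\ell/c}{y}+\frac{\ell}{1-y}\ge\big(\sqrt{\ell/c}+\sqrt\ell\big)^2=\frac{\ell}{g(c)} .
\]
Letting $z\downarrow1$ gives $\ell\le g(c)$, a contradiction.
\end{proof}

Let $p$ be the standard Gaussian density on $S=\R^n$, let $\lambda'=\lambda(1-1/n)$, and define
\[
K(x,y)=\Big(\lambda'\,x\cdot y+\frac\lambda n\,e^{-\|x-y\|^2}\Big)\sqrt{p(x)p(y)}.
\]
The first term has $n$ eigenvalues equal to $\lambda'$. The second is strictly positive definite and has trace $\lambda/n$. Hence $\lambda_1\le\lambda$ and $N\le\lambda n$.

Suppose that for every $n$ this kernel has an exact discretisation with $\E(m)\le CN$, and put $q_i=n\lambda'p(x_i)w_i$. Dropping the second term of $K$ decreases $M$, so
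\begin{equation}\label{eq:norm}
\Big\|\frac1n\sum_iq_ix_ix_i^*\Big\|\le1 .
\end{equation}
By Lemma~\ref{lem:unbiased}(i), for all $k$ and $f\ge0$,
\begin{equation}\label{eq:gauss}
\E\sum^{\neq}_{i_1,\dots,i_k}q_{i_1}\cdots q_{i_k}f(x_{i_1},\dots,x_{i_k})=(n\lambda')^k\,\E f(G_1,\dots,G_k).
\end{equation}

Keep the nodes with $\|x_i\|^2\ge n/2$ and $q_i\ge\epsilon$, and give them the rounded weights $b_i=\epsilon\lfloor q_i/\epsilon\rfloor$. By \eqref{eq:norm}, $b_i\le2$. Taking the trace gives $\sum_ib_i\le2n$, so at most $2n/\epsilon$ nodes are kept. By \eqref{eq:gauss} with $k=1$,
\begin{equation}\label{eq:mass}
\frac1n\,\E\sum_ib_i\ge\lambda'\,\P(\|G_1\|^2\ge n/2)-\frac{\epsilon\,\E(m)}n\ge\lambda-\epsilon C\lambda-o(1).
\end{equation}

If the rounded weights form a given heavy vector $b$ of length $k$, then some $k$ distinct nodes satisfy $q_{i_1}\cdots q_{i_k}\ge\epsilon^k$ and $\|n^{-1}\sum_lb_lx_{i_l}x_{i_l}^*\|\le1$. By \eqref{eq:gauss} and Lemma~\ref{lem:heavy}, this has probability at most $(n/\epsilon)^ke^{-c_\epsilon n^2}$. There are $e^{O(n)}$ heavy vectors and $k=O(n)$, so the rounded weights are heavy with probability $o(1)$. As $n^{-1}\sum_ib_i\le2$ and $g$ is increasing and concave,
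\[
\frac1n\,\E\sum_ib_i\le\E\,g(m/n)+\epsilon+o(1)\le g(C\lambda)+\epsilon+o(1).
\]
Compare this with \eqref{eq:mass}, and let $n\to\infty$ and then $\epsilon\to0$. We get $\lambda\le g(C\lambda)$, that is, $C\ge(1-\sqrt\lambda)^{-2}$. \qed

\section{The number of visited locations}\label{app:visits}

\subsection{Proof of Theorem~\ref{thm:stages}}

We need a maximal inequality. Its proof is the trace exponential argument of \cite{AW02}, in the dimension-free form of \cite[Chapter~7]{tropp15}.

\begin{lem}\label{lem:max}
Let $\lambda_1\le\lambda$ with $\lambda\in[1/2,1]$. Let nodes arrive as a Poisson process with intensity $h(x)/\omega$ and weights $\omega/h(x)$, and let $V_t$ be their operator at time $t$. For $\eta\in(0,1]$,
\[
\P\Big(\sup_{t\le1}\,(\|V_t\|-\lambda t)\ge\eta\Big)\le2\Nb e^{-\eta^2/(4\omega)}.
\]
\end{lem}

\begin{proof}
Put $\theta=\eta/(2\omega)$ and $\vartheta=(e^{\theta\omega}-1)/\omega\le\theta+\theta^2\omega$. Let
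\[
F_t=2\Nb+\tr(e^{\theta V_t}-I)\ge e^{\theta\|V_t\|}.
\]
An arrival at $x$ adds $\omega zz^*$ to $V$, where $z=v(x)/\sqrt{h(x)}$ has norm at most $1$. We have $e^{\theta\omega zz^*}\le I+\vartheta\omega zz^*$. By the Golden--Thompson inequality, on the span of the vectors involved, $F$ jumps by at most $\vartheta\omega\,z^*e^{\theta V}z$. The jumps are thus compensated at a rate of at most
\[
\vartheta\tr(Te^{\theta V})\le\vartheta\big(N+\lambda\tr(e^{\theta V}-I)\big)\le\vartheta\lambda F .
\]
So $e^{-\vartheta\lambda t}F_t$ is a positive supermartingale that starts at $2\Nb$. If $\|V_t\|\ge\lambda t+\eta$ with $t\le1$, it is at least $e^{\theta\eta-\theta^2\omega}=e^{\eta^2/(4\omega)}$. The maximal inequality for supermartingales concludes the proof.
\end{proof}

Let $\sigma_t=\delta+\lambda t-\|W_t\|$ be the margin at time $t$. We show by induction that stage $j$ starts with $\sigma\ge4\eta_j$. This holds for $j=0$. During stage $j$, the margin increases between arrivals, and it exceeds $2\eta_j$ after any arrival that does not end the stage. An arrival lowers it by at most $\omega_j\le\eta_j$. After the arrival that ends the stage, we therefore have $\sigma\ge\eta_j=4\eta_{j+1}$. In particular $\sigma$ stays positive.

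The test in the algorithm also shows that $\sigma\le3\eta_j$ when stage $j$ ends, so the margin has dropped by at least $\eta_j$ during that stage. Realise the stages with independent Poisson processes, each started when its stage begins. By the triangle inequality and Lemma~\ref{lem:max}, given that stage $j$ is reached, stage $j+1$ is reached with probability at most $2\Nb e^{-\eta_j^2/(4\omega_j)}=e^{-(j+1)}$. Hence
\[
\P(\text{stage $j$ is reached})\le e^{-j(j+1)/2}.
\]
There are thus finitely many stages and nodes. Since $\sigma_1>0$ means $\|M\|<1$, Lemma~\ref{lem:unbiased} shows that the output is exact.

The number of nodes up to the end of stage $j$ is at most a Poisson variable $P_j$ with mean $\Nb\sum_{i\le j}\omega_i^{-1}=O((j+1)16^jL)$. In stage $j$, the threshold $u$ of the test takes $O(1/\eta_j)$ values. For each value, all the tests are done by one Cholesky factorisation of $uI-M$, extended by a row at each arrival. Stage $j$ therefore costs $O(1+P_j^3/\eta_j)$ operations. The final discrete DPP costs $O(m^3)$ operations \cite{launay20,poulson20}, and $K$ is evaluated at most $m^2$ times. By the Cauchy--Schwarz inequality, for $l=1,2,3$,
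\[
\sum_{j\ge0}4^j\,\E\big(P_j^l\,;\ \text{stage $j$ is reached}\big)=O\Big(L^l\sum_{j\ge0}4^j(j+1)^l16^{jl}e^{-j(j+1)/4}\Big)=O(L^l).
\]
The three bounds follow. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

We use Poissonisation and polynomial matching, as is usual for lower bounds in statistics; see for instance \cite{WY16}. All limits are as $\Nb\to\infty$, uniformly in $\delta$. Put
\[
n=\lfloor\Nb/4\rfloor,\qquad r=\lfloor(1-\gamma)\log\Nb/16\rfloor,\qquad B=e^{4r},\qquad s=\kappa r/\delta^2,
\]
where $\kappa=\kappa(\gamma)>0$ is so small that $(74\kappa)^{r/2}\le1/\Nb$ for large $\Nb$. Note that $B^2=o(n\delta)$. Call \emph{admissible} the kernels of the theorem. We assume that the algorithm visits on average at most $ns/8$ locations for each of them, and derive a contradiction.

\paragraph{An extrapolation formula.}
Let $y_l=1-\delta-l\delta/r$ for $l=1,\dots,r$. Let $c_l$ be the Lagrange coefficients such that $\sum_lc_lf(y_l)=f(1+\delta)$ for all polynomials $f$ of degree less than $r$. Define $\psi(y_l)=rc_l$. Then
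\[
|\psi(y_l)|\le\frac{r(3r)^{r-1}}{(l-1)!(r-l)!}\le\frac{r(6r)^{r-1}}{(r-1)!}\le(12e)^r\le B .
\]
If $\theta$ is uniform on $\{y_1,\dots,y_r\}$, then $\E[\psi(\theta)(\theta-1)]=\delta$.

Let $Q_y$ be the law of two independent Poisson variables with means $sy$ and $s(2-y)$. A direct computation gives
\[
\sum_D\frac{Q_{y+u}(D)Q_{y+u'}(D)}{Q_y(D)}=\exp\Big(suu'\Big(\frac1y+\frac1{2-y}\Big)\Big).
\]
Differentiate $r$ times in both $u$ and $u'$ at $0$ and use the Cauchy--Schwarz inequality. For $y\in[1/2,5/4]$ this gives $\|\partial_y^rQ_y\|_1\le(r!\,(3s)^r)^{1/2}$. The interpolation remainder formula, applied to $\sum_D\pm Q_y(D)$ with arbitrary signs, now yields
\begin{equation}\label{eq:extrap}
\Big\|\sum_lc_lQ_{y_l}-Q_{1+\delta}\Big\|_1\le\frac{(3\delta)^r(3s)^{r/2}}{\sqrt{r!}}\le(27e\kappa)^{r/2}\le\frac1\Nb .
\end{equation}
Let $D\sim Q_\theta$ given $\theta$, and put $\bar\psi(D)=\E[\psi(\theta)\mid D]$. Since $Q_{1+\delta}\ge0$, \eqref{eq:extrap} shows that the negative part of $\bar\psi$ satisfies
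\begin{equation}\label{eq:neg}
\E\,\bar\psi(D)_-=\sum_D\Big(\sum_lc_lQ_{y_l}(D)\Big)_-\le1/\Nb .
\end{equation}

\paragraph{A random kernel.}
Let $\theta_1,\dots,\theta_n$ be independent copies of $\theta$. Cut $[0,1]^d$ into $J$ cells of equal volume. Inside each cell choose a smooth bump function whose square is at most $\Nb$ and has integral $2n/J$. Give the cells independent \emph{marks}: a uniform label $i\in\{1,\dots,n\}$, and a state which is active with probability $\theta_i/2$. Let $f_i$ be the sum of the bumps of the active cells with label $i$, and let $K(x,y)=\sum_if_i(x)f_i(y)$.

The $f_i$ have disjoint supports. So $K(x,x)\le\Nb$, the eigenvalues are the $\|f_i\|^2$, and $K(x,y)$ depends only on the marks of the cells of $x$ and $y$. By the law of large numbers we can take $J$ so large that, with probability $1-o(1)$,
\begin{equation}\label{eq:close}
\big|\|f_i\|^2-\theta_i\big|\le\delta/(rB)\quad\text{for all }i .
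\end{equation}
On this event $K$ is admissible.

\paragraph{A test that the DPP passes.}
For a point pattern, let $H_i=1$ if it has no point in an active cell with label $i$, and $H_i=0$ otherwise. We say that $H$ \emph{passes} if
\[
\sum_iH_i\le3n\delta\qquad\text{and}\qquad Z(H):=\sum_i\psi(\theta_i)(H_i-1+\theta_i)\le n\delta/2 .
\]
Under $DPP(K)$ there are at most $n$ points, and the $H_i$ are independent Bernoulli variables with parameters $1-\|f_i\|^2$. On \eqref{eq:close}, $\sum_iH_i$ has mean and variance at most $(2+o(1))n\delta$. Moreover $Z(H)$ has mean at most $n\delta/r$ and variance at most $3n\delta B^2=o((n\delta)^2)$. So $H$ passes with probability $1-o(1)$.

Now let $H$ come from the output of the algorithm. By the total variation bound and Markov's inequality, the following holds with probability at least $1/4-o(1)$: $H$ passes, and the visited locations and the output points together meet at most $ns/2+n\le ns$ cells.

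\paragraph{The algorithm fails the test.}
Given the $\theta_i$, draw an infinite sequence of independent marks. Assign them to the cells in the order in which these are first met, by the visits and then by the output. This does not change the joint law of $H$, the $\theta_i$ and the number of cells met. Let $\Lambda$ be an independent Poisson variable with mean $2ns$. Set $H'=H$ if the algorithm stops and at most $\Lambda$ cells are met, and $H'=0$ otherwise. As $\P(\Lambda\ge ns)\to1$, the vector $H'$ passes with probability at least $1/4-o(1)$.

Let $D_i$ be the pair formed by the numbers of active and inactive marks with label $i$ among the first $\Lambda$ marks. The $(\theta_i,D_i)$ are independent copies of $(\theta,D)$. Given $D_1,\dots,D_n$, the first $\Lambda$ marks are in uniformly random order, whatever the $\theta_i$. The vector $H'$ depends only on these marks and on the randomness of the algorithm. So given $H'$ and $D_1,\dots,D_n$, the $\theta_i$ are independent and $\psi(\theta_i)$ has mean $\bar\psi(D_i)$. Write
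\[
Z(H')=\sum_i\psi(\theta_i)H'_i+\sum_i\psi(\theta_i)(\theta_i-1).
\]
The first sum has conditional mean at least $-\sum_i\bar\psi(D_i)_-$, and this bound has expectation at least $-1$ by \eqref{eq:neg}. When $\sum_iH_i'\le3n\delta$, its conditional variance is at most $3n\delta B^2$. The second sum has mean $n\delta$ and variance at most $4n\delta^2B^2$. Both variances are $o((n\delta)^2)$ and $n\delta\to\infty$, so $H'$ passes with probability $o(1)$. This is the contradiction. Since $ns/8\ge c\,\Nb\log\Nb/\delta^2$, the theorem follows. \qed

\section{Kernels without a spectral gap}\label{app:nogap}

\subsection{Proof of Proposition~\ref{prop:impossible}}

For a smooth real function $\theta$ on $[0,1]^d$, let $K_\theta(x,y)=\frac32\cos(\theta(x)-\theta(y))$. Its eigenvalues are $\frac34(1\pm|z(\theta)|)$, where $z(\theta)=\int e^{2\mathrm i\theta}$. Let $\theta_0(x)$ be $\pi$ times the first coordinate of $x$. Then $z(\theta_0)=0$, so on $K_{\theta_0}$ a perfect sampler returns the empty pattern with probability $1/16$.

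Every finite set lies in a finite union of closed rational boxes of total volume less than $1/4$, and there are countably many such unions. So there is one of them, $U$, such that with some probability $p>0$ the algorithm visits only locations in $U$ and returns the empty pattern.

Let $\chi$ be a smooth function equal to $1$ on $U$, whose support has volume less than $1/3$. Put $\theta_t=(1-t+t\chi)\theta_0$. Since $K_{\theta_t}=K_{\theta_0}$ on $U\times U$, the algorithm returns the empty pattern with probability at least $p$ for every $t$. As $\theta_1$ vanishes outside the support of $\chi$, we have $|z(\theta_1)|>1/3$. Let $t^*$ be the first $t$ with $|z(\theta_t)|=1/3$. For $t<t^*$ the kernel $K_{\theta_t}$ belongs to the class of the proposition, and $\P(X=\emptyset)\le1-\lambda_1\to0$ as $t\uparrow t^*$. This is a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:nogap}}

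\paragraph{Conditional distributions.}
List the points of $X$ in uniformly random order. Given $X$, a particular $j$-tuple of its points comes first with probability $(|X|-j)!/|X|!$. By the definition of Palm distributions and \eqref{eq:palm}, the first $j$ points therefore have density $\rho_j(\bx)A(\bx)/j!$ on the event $|X|\ge j$, and density $\rho_j(\bx)\P(\nu_\bx=0)/j!$ on the event $|X|=j$. We also have $\rho_{j+1}(\bx,y)=\rho_j(\bx)K_\bx(y,y)$. So given $\bx$, the list stops with probability $\pi_0(\bx)$, and continues with sub-probability density $h(y)\pi(\bx,y)$. Algorithm~\ref{alg:nogap} is thus correct provided that $\pi\le1$.

The operator $\Pi_{(\bx,y)}T\Pi_{(\bx,y)}$ is a compression of $\Pi_\bx T\Pi_\bx$ to a subspace of codimension one. By interlacing of the eigenvalues, $\nu'=\nu_{(\bx,y)}$ and $\nu=\nu_\bx$ can be coupled so that $\nu'\ge\nu-1$. Hence
\[
\frac{A(\bx,y)}{j+1}=\E\frac{j!}{(\nu'+1)\cdots(\nu'+j+1)}\le\E\frac{j!}{(\nu+1)\cdots(\nu+j)}=A(\bx),
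\]
and $\pi\le1$. The same argument applies with $W_k$ in place of $T$.

\paragraph{Proof of \eqref{eq:stable}.}
View $A=A(\bx)$ as a function of the Bernoulli parameters $\mu_i\in[0,1]$ of $\nu$, and let $\nu_{-i}$ be the sum without the $i$-th variable. The function $g(l)=\binom{l+j}{j}^{-1}$ satisfies $g(l+1)\le g(l)\le(j+1)g(l+1)$. Therefore $A\ge\E\,g(\nu_{-i}+1)\ge\P(\nu_{-i}=0)/(j+1)$, and
\[
\Big|\frac{\partial A}{\partial\mu_i}\Big|=\E[g(\nu_{-i})-g(\nu_{-i}+1)]\le jA,\qquad
\Big|\frac{\partial\,\P(\nu=0)}{\partial\mu_i}\Big|=\P(\nu_{-i}=0)\le(j+1)A .
\]
So $\log A$ is $j$-Lipschitz and $\pi_0$ is $(2j+1)$-Lipschitz for the $\ell^1$ norm of the parameters.

By Lidskii's inequality, for any orthogonal projection $\Pi$, the ordered eigenvalues of $\Pi T\Pi$ and $\Pi W_k\Pi$ are at $\ell^1$ distance at most $\|T-W_k\|_1\le2^{-k}$. This proves \eqref{eq:stable} for $\pi_0$. It also shows that $\log\pi$ changes by at most $(j+(j+1))2^{-k}$ when $T$ is replaced by $W_k$. As both values of $\pi$ are at most $1$, \eqref{eq:stable} follows for $\pi$.

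\paragraph{Cost.}
By \eqref{eq:stable}, each decision agrees with the test $U<p$. When $\bx$ has length $j$, it goes beyond level $k$ with probability at most $(4j+2)2^{-k}$. It therefore ends almost surely and, given the past and the proposed point, its expected cost is $O(C_j)$, where
\[
C_j=\sum_{k\ge1}\min\big(1,(j+1)2^{-k}\big)(m_k+j+1)^3 .
\]
Given $\bx$, the inner loop is entered with probability $1-\pi_0(\bx)$, and each proposal is accepted with probability $(1-\pi_0(\bx))/\Nb$. So at most $1+\Nb$ decisions are made on average at this step. The total expected cost is
\[
O\Big(\Nb\sum_{j\ge0}\P(|X|\ge j)\,C_j\Big).
\]
If $\sum_k2^{-k}m_k^3<\infty$, then $C_j=O((j+1)^4)$. If $m_k=O(\Nb(k+\log\Nb)^d)$, then $C_j=O((\Nb+j)^3\log^{3d+1}(\Nb+j))$. Both claims follow, since $\P(|X|\ge j)\le N^j/j!$. \qed

\section{Proof of Proposition~\ref{prop:models}}\label{app:models}

We take $h=\rho$, so that $\Nb=N$. Part (i) is Theorem~\ref{thm:stages} with $\delta=\min(1-\lambda,1/2)$.

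For (ii), we first show that there is a constant $C$ such that, for all $x$, all $l\ge0$ and each coordinate $i$,
\begin{equation}\label{eq:analytic}
\|\partial_i^l(v(x)v(x)^*)\|_1\le C^{l+1}l! .
\end{equation}
For a translation invariant kernel with spectral density $\varphi$, take for $v(x)$ the function $\xi\mapsto\sqrt{\varphi(\xi)}e^{-2\pi\mathrm i\xi\cdot x}$ in $L^2(\R^d)$. In the Gaussian, Cauchy and Bessel-type models, $\varphi$ has an exponential moment. Hence $\|\partial_i^lv(x)\|^2=\int(2\pi\xi_i)^{2l}\varphi(\xi)\der\xi\le(C_0^{l+1}l!)^2$ for some $C_0$, and the Leibniz rule gives \eqref{eq:analytic}.

For the Ginibre kernel, take $v(x)=\sqrt\rho\,e^{-|x|^2/(2\beta)}(\bar x^l/\sqrt{\beta^ll!})_{l\ge0}$ in $\ell^2$. This map is real analytic, so \eqref{eq:analytic} holds at $x=0$. A translation by $z$ multiplies $K(x,y)$ by $e^{\mathrm i\operatorname{Im}(x\bar z)/\beta}e^{-\mathrm i\operatorname{Im}(y\bar z)/\beta}$. So there is a unitary operator $U_z$ with $v(x+z)v(x+z)^*=U_zv(x)v(x)^*U_z^*$ for all $x$, and \eqref{eq:analytic} holds everywhere.

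Now cut $S$ into $O(N)$ cubes of side at most $1/C$, and use in each of them the product Gauss--Legendre rule with $q$ nodes per coordinate. In one coordinate, the rule has positive weights and is exact up to degree $2q-1$, and by \eqref{eq:analytic} the Taylor remainder of order $2q$ about the midpoint is at most $C4^{-q}$. Replacing the $d$ integrals one at a time gives $\|T-W\|_1\le2dC|S|4^{-q}$. After rescaling the weights, \eqref{eq:quad} holds with $q=O(k+\log N)$, and Theorem~\ref{thm:nogap} gives (ii).

For (iii), the spectral density is $\varphi(\xi)=(1+\|2\pi\alpha\xi\|^2)^{-\nu-d/2}$, where $\nu>0$ is the shape parameter \cite{LMR15}. Let $f\in L^2(S)$ have norm $1$, so that $|\hat f|^2\le|S|$ and $\int|\hat f|^2=1$. At least half of the mass of $|\hat f|^2$ then lies outside the centred ball $\mathcal B$ of volume $1/(2|S|)$. Hence
\[
1-\iint\overline{f(x)}K(x,y)f(y)\der x\der y=\int(1-\varphi)|\hat f|^2\ge\frac12\inf_{\xi\notin\mathcal B}(1-\varphi(\xi))=:\delta .
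\]
Thus $\lambda_1\le1-\delta$, where $\delta$ is explicit and of order $N^{-2/d}$. Theorem~\ref{thm:stages} gives the cost $O(N^3\log^3N/\delta^7)$, which is (iii). \qed

\end{document}
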